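\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\span}{\operatorname{span}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}
\title[The optimal bound on the codimension growth]
{Group graded PI-algebras and the optimal bound on their codimension growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an associative algebra over a field $F$, graded by a group $G$, with support in a subset $S$ that contains the identity $e$. For every $F$, $G$ and $S$ we determine the least constant $\theta(S)$ such that $\exp(W)\leq\theta(S)\exp(W_e)$ for all such $W$. For $S=G$ finite it is the constant $|G|^2$ conjectured by Bahturin and Zaicev and established by Aljadeff. For a finite set $S$ which is not a subgroup it is smaller than $|S|^2$. It may be irrational, and it may be finite when $S$ is infinite. In characteristic zero we find, for each $d$, the exact maximum of $\exp(W)$ subject to $\exp(W_e)\leq d$. It is attained by a block triangular matrix algebra.
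\end{abstract}

\maketitle

\section{Introduction}

Let $W=\bigoplus_{g\in G}W_g$ be an associative algebra over a field $F$, graded by a group $G$ with identity $e$. Put $\exp(W)=\limsup_n\sqrt[n]{c_n(W)}$, where $c_n(W)$ is the $n$-th codimension of $W$. Bahturin and Zaicev \cite{BZ} proposed a bound for $\exp(W)$ in terms of $\exp(W_e)$ when the support $\{g:W_g\neq0\}$ is finite. For finite groups in characteristic zero their conjecture is a theorem of Aljadeff, proved in \cite{Al1} for affine PI-algebras and in \cite{Al2} for all PI-algebras:
\begin{equation}\label{BZineq}
\exp(W)\leq|G|^2\exp(W_e).
\end{equation}
Equality holds for a suitable grading on $M_{|G|}(F)$. However, \eqref{BZineq} ignores which homogeneous components vanish, and it says nothing when $G$ is infinite. Our aim is to find the best constant for each prescribed support, in any group and over any field.

The answer is the value of a convex program. If $\T=(T_1,\ldots,T_k)$ is a sequence of nonempty finite sets with union $T$, let
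\begin{equation}\label{theta}
\theta(\T)=\min\Bigl\{\sum_{t\in T}\frac1{p_t}\ :\ p_t>0,\ \ \sum_{t\in T_j}p_t\leq1\ \text{ for all } j\Bigr\}.
\end{equation}
Let $e\in S\subseteq G$. We call $\T$ an \textit{$S$-chain} if the $T_j$ are subsets of $G$ and $T_i^{-1}T_j\subseteq S$ whenever $i\leq j$. We let $\theta(S)$ be the supremum of $\theta(\T)$ over all $S$-chains.

\begin{theorem}\label{support}
Let $F$ be any field, $G$ any group and $e\in S\subseteq G$.
\begin{enumerate}
\item Suppose $\theta(S)<\infty$. If $W$ has support in $S$ and $W_e$ is PI, then $W$ is PI and
$$
\exp(W)\leq\theta(S)\exp(W_e).
$$
No smaller constant works, even for finite dimensional algebras.
\item Suppose $\theta(S)=\infty$. Then no constant works, even for finite dimensional algebras. Moreover, there is an algebra $W$ with support in $S$ and $W_e=0$ which is not PI.
\end{enumerate}
\end{theorem}

In characteristic zero the exponents are integers \cite{GZ1}, and we can go beyond the best linear bound.

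\begin{theorem}\label{exact}
Suppose that $F$ has characteristic zero and $\theta(S)<\infty$, and let $d$ be a positive integer. The largest value of $\exp(W)$, over all $W$ with support in $S$ and $\exp(W_e)\leq d$, is
$$
\max\ \sum_{j=1}^k\Bigl(\sum_{t\in T_j}n_{jt}\Bigr)^2 .
$$
Here the maximum is over all $S$-chains $(T_1,\ldots,T_k)$ and all integers $n_{jt}\geq0$ $(t\in T_j)$ such that $\sum_jn_{jt}^2\leq d$ for every $t$. It is attained by a block triangular matrix algebra with an elementary grading.
\end{theorem}

We do not know whether Theorem \ref{exact} holds in positive characteristic. The next result evaluates the constant.

\begin{theorem}\label{values}
Let $e\in S\subseteq G$.
\begin{enumerate}
\item If $S=S^{-1}$, then $\theta(S)=\sup\{|T|^2: T\text{ finite},\ T^{-1}T\subseteq S\}$.
\item If $|S|=s<\infty$, then $\theta(S)=s^2$ when $S$ is a subgroup, and $\theta(S)\leq s(s-1)$ otherwise.
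\item Let $S=\{-a,\ldots,b\}\subset\Z$ with $0\leq a\leq b$, and write $b+1=q(a+1)+r$ with $0\leq r\leq a$. Then
$$
\theta(S)=\bigl(r\sqrt{q+1}+(a+1-r)\sqrt q\,\bigr)^2 .
$$
\item If $|S|=s<\infty$ and no element $g\neq e$ of $G$ has order at most $s$ $($for instance, if $G$ is torsion free$)$, then
$$
\theta(S)\leq\begin{cases}(s+1)^2/4& \text{for odd } s,\\ (s/2-1+\sqrt2\,)^2&\text{for even } s.\end{cases}
$$
For every $s$, equality holds for an interval in $\Z$.
\end{enumerate}
\end{theorem}

For example, the best constant for $\Z$-gradings with support in $\{-1,0,1,2\}$ is $3+2\sqrt2$. For the infinite set $\{0\}\cup\{\pm n!:n\geq1\}$ it is $9$, since a sum of two factorials is a factorial only in the case $1+1=2$.

Theorem \ref{support} comes from a more general statement, Theorem \ref{Main}. It takes all vanishing products of homogeneous components into account, and it allows any subgroup in place of $\{e\}$. This sharpens \eqref{BZineq} also for gradings whose support is the whole of a finite group. Following \cite{AD}, call a grading \textit{degenerate} if $W_{g_1}\cdots W_{g_n}=0$ for some $g_1,\ldots,g_n\in G$.

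\begin{corollary}\label{degenerate}
Let $G\neq\{e\}$ be finite. If the grading on $W$ is degenerate and $W_e$ is PI, then $\exp(W)\leq|G|(|G|-1)\exp(W_e)$. For every $G$ and $F$, equality holds for some non-nilpotent $W$ with a degenerate grading.
\end{corollary}

Three ideas from earlier work enter the proof of Theorem \ref{support}. We pass to finite groups by means of corners of the smash product of Cohen and Montgomery \cite{CM}. We bound codimensions by counting lexicographically reduced monomials, a method due to Latyshev \cite{La} and applied to gradings by Bahturin, Giambruno and Riley \cite{BGR}. Finally, we describe the nonvanishing products with the help of Higman's lemma \cite{Hi}. Representability and the Giambruno--Zaicev formula, on which \cite{Al2} rests, are needed only for Theorem \ref{exact}.

In Section \ref{prelim} we construct the extremal algebras, state Theorem \ref{Main} and deduce Theorem \ref{support} and Corollary \ref{degenerate} from it. Sections \ref{secmain}, \ref{secexact} and \ref{secvalues} contain the proofs of Theorems \ref{Main}, \ref{exact} and \ref{values} respectively.

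\section{Preliminaries and translation of the problem to finite groups}\label{prelim}

Algebras are associative and need not have a unit. The field $F$ is arbitrary except in Section \ref{secexact}. Let $P_n$ be the span of the monomials $x_\sigma=x_{\sigma(1)}\cdots x_{\sigma(n)}$, where $\sigma$ is a permutation of $\{1,\ldots,n\}$. We order permutations lexicographically, by the words $\sigma(1)\cdots\sigma(n)$.

For $\bg=(g_1,\ldots,g_n)\in G^n$, let $I_\bg(W)$ consist of the polynomials in $P_n$ which vanish on $W_{g_1}\times\cdots\times W_{g_n}$. The ordinary and the graded codimensions are
$$
c_n(W)=\dim P_n\Big/\bigcap_{\bg}I_\bg(W),\qquad c_n^G(W)=\sum_{\bg}\dim P_n/I_\bg(W).
$$
We put $c_0^G(W)=1$ and $\exp_G(W)=\limsup_n\sqrt[n]{c_n^G(W)}$. Clearly $c_n(W)\leq c_n^G(W)$, with equality when $G$ is trivial. By Regev's theorem \cite{Re1}, $W$ is PI if and only if $\exp(W)<\infty$. For a subgroup $K$ of $G$, let $W_K$ be the $K$-graded algebra $\bigoplus_{h\in K}W_h$.

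We first record the dual form of \eqref{theta}.

\begin{lemma}\label{dual}
Let $\T=(T_1,\ldots,T_k)$ have union $T$, and let $\omega=\max_j|T_j|$.
\begin{enumerate}
\item $|T|\leq\theta(\T)\leq\omega|T|$.
\item $\theta(\T)$ is the maximum of $\sum_j\bigl(\sum_{t\in T_j}\xi_{jt}\bigr)^2$ over all real $\xi_{jt}\geq0$ $(t\in T_j)$ such that $\sum_j\xi_{jt}^2\leq1$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A feasible vector $p$ in \eqref{theta} has all $p_t\leq1$, and the constant vector $1/\omega$ is feasible. This gives (1). The minimum exists because the objective function tends to infinity when some $p_t$ tends to $0$.

Let $p$ be a minimizer. By the Cauchy--Schwarz inequality,
$$
\sum_j\Bigl(\sum_{t\in T_j}\xi_{jt}\Bigr)^2\leq\sum_j\sum_{t\in T_j}\frac{\xi_{jt}^2}{p_t}\leq\theta(\T).
$$
The constraints in \eqref{theta} are linear, so there are Lagrange multipliers $\lambda_j\geq0$ with $\sum_{j:\,t\in T_j}\lambda_j=p_t^{-2}$ for all $t$, and with $\lambda_j=0$ unless $\sum_{t\in T_j}p_t=1$. Take $\xi_{jt}=p_t\sqrt{\lambda_j}$. Then $\sum_j\xi_{jt}^2=1$, and the sum in (2) equals $\sum_j\lambda_j\sum_{t\in T_j}p_t=\sum_t1/p_t$.
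\end{proof}

In particular, a sequence with a single term $T$ has $\theta=|T|^2$, and enlarging the sets $T_j$ does not decrease $\theta$.

Next we construct the extremal algebras. Let $\T$ be a sequence of nonempty finite subsets of $G$. Let $\bn=(n_{jt})$ be nonnegative integers, with $n_{jt}=0$ for $t\notin T_j$. Take a set of indices $a$, each with two labels $j(a)$ and $t(a)$, such that exactly $n_{jt}$ indices have the labels $j,t$. Define
$$
U(\T,\bn)=\span\{e_{a,b}:j(a)\leq j(b)\},\qquad\deg e_{a,b}=t(a)^{-1}t(b),
$$
where the $e_{a,b}$ are matrix units. This is a block triangular matrix algebra with an elementary grading, and its diagonal blocks have sizes $N_j=\sum_tn_{jt}$. If $\T$ is an $S$-chain, its support lies in $S$. The exponent of such an algebra is well known in characteristic zero \cite{GZ2}. We include a proof valid over every field.

\begin{lemma}\label{triangular}
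Let $U=U(\T,\bn)$ and let $K$ be a subgroup of $G$. Then
$$
\exp(U)=\exp_G(U)=\sum_jN_j^2,\qquad\exp_K(U_K)=\max_{C\in G/K}\ \sum_j\Bigl(\sum_{t\in C}n_{jt}\Bigr)^2 .
$$
\end{lemma}

\begin{proof}
We may discard the empty blocks. Put $N=\sum_jN_j$ and $R=\sum_jN_j^2$. It suffices to test polynomials on $n$-tuples of matrix units. Each tuple imposes at most $N^2$ linear conditions, and it imposes none if $k$ or more of its entries lie outside the diagonal blocks. Hence
$$
c_n^G(U)\leq N^2\sum_{i<k}\binom niN^{2i}R^{n-i},
$$
and $\exp_G(U)\leq R$.

Call $\sigma$ \textit{good} if there are indices $a_1,\ldots,a_n$ with $j(a_1)\leq\cdots\leq j(a_n)$, such that $\sigma(i)<\sigma(i')$ whenever $i<i'$ and $a_i=a_{i'}$. For such $\sigma$ put $a_{n+1}=a_n$ and substitute $x_{\sigma(i)}=e_{a_i,a_{i+1}}$. Then $e_{a_1,a_1}x_\sigma\neq0$. Let $\tau<\sigma$ differ from $\sigma$ first at position $i$. Then $\tau(i)=\sigma(i')<\sigma(i)$ for some $i'>i$, so $a_{i'}\neq a_i$ and $e_{a_1,a_1}x_\tau=0$. Thus the good monomials are linearly independent modulo the identities of $U$.

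Let $\nu_r(m)$ be the number of permutations of length $m$ which are unions of at most $r$ increasing subsequences. By the Robinson--Schensted correspondence and \cite{Re2}, $r^{2m}/\nu_r(m)$ is bounded by a polynomial in $m$. Whenever $m_1+\cdots+m_k=n$, there are at least
$$
\frac{n!}{m_1!\cdots m_k!}\prod_j\nu_{N_j}(m_j)
$$
good permutations. Choosing the $m_j$ which give the largest term in the multinomial expansion of $R^n$, we get $\exp(U)\geq R$.

Finally, $U_K$ is the direct sum, over the left cosets $C$ of $K$, of the algebras of the same kind formed from the indices with $t(a)\in C$. A codimension of a finite direct sum lies between the maximum and the sum of those of the summands. This gives the second formula.
\end{proof}

Write $\T/K$ for the sequence of images of the $T_j$ in $G/K$.

\begin{lemma}\label{sharp}
If $c<\theta(\T/K)$, then $\exp(U)>c\exp_K(U_K)$ for some $U=U(\T,\bn)$.
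\end{lemma}

\begin{proof}
Let $(\xi_{jC})$ attain the maximum in Lemma \ref{dual}(2) for $\T/K$. For each $j$ and each coset $C$ meeting $T_j$, choose one $t\in T_j\cap C$ and put $n_{jt}=\lfloor\xi_{jC}\sqrt d\rfloor$. Let all other $n_{jt}$ be zero. By Lemma \ref{triangular}, $\exp_K(U_K)\leq d$ and $\exp(U)\geq\theta(\T/K)d-O(\sqrt d)$. Now let $d$ be large.
\end{proof}

For a set $T$, let $T^*$ be the set of finite words in the alphabet $T$, the empty word included. Products of sets of words are formed by concatenation.

\begin{definition}
A word $(t_0,\ldots,t_n)$ in the alphabet $G$ is a \textit{walk} of $W$ if
$$
W_{t_0^{-1}t_1}W_{t_1^{-1}t_2}\cdots W_{t_{n-1}^{-1}t_n}\neq0 .
$$
Words with at most one letter also count as walks. A sequence $(T_1,\ldots,T_k)$ of nonempty finite subsets of $G$ is a \textit{chain} of $W$ if every word in $T_1^*\cdots T_k^*$ is a walk. We let $\theta_K(W)$ be the supremum of $\theta(\T/K)$ over the chains $\T$ of $W$, or $0$ if there are none. We write $\theta(W)$ when $K=\{e\}$.
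\end{definition}

Left translates of walks are walks. So are subsequences of walks, because $W_gW_h\subseteq W_{gh}$. Consequently, if $W$ has support in $S$ and $e\in S$, then a walk satisfies $t_i^{-1}t_j\in S$ for all $i\leq j$, and every chain of $W$ is an $S$-chain. The union of such a chain lies in $t_0S$ for any $t_0\in T_1$. By Lemma \ref{dual}(1), $\theta_K(W)$ is therefore finite when the support is finite, and it never exceeds $[G:K]^2$.

We can now state the general form of our inequality.

\begin{theorem}\label{Main}
Let $W$ be a $G$-graded algebra with finite support, and let $K$ be a subgroup of $G$ with $\exp_K(W_K)<\infty$. Then
$$
\exp_G(W)\leq\theta_K(W)\exp_K(W_K).
$$
No smaller constant works for all finite dimensional $G$-graded algebras which satisfy the multilinear graded monomial identities of $W$.
\end{theorem}

The main technical result of \cite{Al2} is this inequality with the constant $[G:K]^2$, for finite $G$ and finite dimensional $W$ in characteristic zero. It is stated there for a structural invariant, which was identified with the graded exponent in \cite{AG}.

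The support in Theorem \ref{support} may be infinite, and then the graded codimensions are of no use. The following lemma replaces $G$ by a finite group.

\begin{lemma}\label{reduction}
Suppose $\theta(S)<\infty$ and $W$ has support in $S$. There are a finite cyclic group $Z$, written additively, and a $Z$-graded algebra $B$ with the following properties.
\begin{enumerate}
\item $c_n(B_0)=c_n(W_e)$ for all $n$.
\item $c_n(W)\leq c_n(B)$ for all $n$.
\item For each chain $(T_1,\ldots,T_k)$ of $B$ there is an injective map $\iota$ from its union to $G$ such that $(\iota T_1,\ldots,\iota T_k)$ is an $S$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
The distinct letters of a walk of $W$, listed in order of first appearance, form an $S$-chain of singletons. By Lemma \ref{dual}(1) there are at most $m=\lfloor\theta(S)\rfloor$ of them. Put $Z=\Z/m\Z$. For each nonempty $V\subseteq G$ with $|V|\leq m$, choose an injection $\phi_V:V\to Z$ and form the algebra
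$$
B_V=\bigoplus_{u,v\in V}W_{u^{-1}v}\otimes e_{u,v}\subseteq W\otimes M_{|V|}(F).
$$
Give the $(u,v)$ summand the degree $\phi_V(v)-\phi_V(u)$, and let $B=\bigoplus_VB_V$. Then $B_0$ is a direct sum of copies of $W_e$, which proves (1).

For (2), let $f=\sum\alpha_\sigma x_\sigma\in P_n$ be an identity of $B$, and let $a_i\in W_{g_i}$. Write $a_\sigma=a_{\sigma(1)}\cdots a_{\sigma(n)}$. Define $\bu^\sigma\in G^n$ by $u^\sigma_{\sigma(i)}=g_{\sigma(1)}\cdots g_{\sigma(i-1)}$, the empty product being $e$. It is enough to show that, for each $\bu\in G^n$,
\begin{equation}\label{piece}
\sum_{\sigma:\ \bu^\sigma=\bu}\alpha_\sigma a_\sigma=0 .
\end{equation}
We may assume that some $a_\sigma$ in this sum is nonzero. Then $V=\{u_i,\,u_ig_i:1\leq i\leq n\}$ is the set of letters of a walk beginning at $e$, so $|V|\leq m$. Evaluate $f$ at the elements $a_i\otimes e_{u_i,u_ig_i}$ of $B_V$. The monomial $x_\sigma$ contributes to the row indexed by $e$ only if $\bu^\sigma=\bu$, and then it contributes the single entry $a_\sigma$. So the left side of \eqref{piece} is the sum of the entries of that row, which is zero.

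For (3), let $(z_0,\ldots,z_n)$ be a walk of $B$. A nonzero product which witnesses this may be taken in a single $B_V$. It yields a walk $(t_0,\ldots,t_n)$ of $W$ in the alphabet $V$ for which $\phi_V(t_i)-z_i$ is independent of $i$. Hence $z_i\mapsto t_i$ is a well defined injection $\iota$. Apply this to the word which lists $T_1$ twice, then $T_2$ twice, and so on. For $i\leq j$, every element of $T_i$ has an occurrence before an occurrence of every element of $T_j$. Thus $(\iota T_i)^{-1}(\iota T_j)\subseteq S$.
\end{proof}

Granting Theorem \ref{Main}, we deduce two of the results of the introduction.

\begin{proof}[Proof of Theorem \ref{support}]
Suppose $\theta(S)<\infty$ and take $B$ as in Lemma \ref{reduction}. Part (3) of that lemma gives $\theta(B)\leq\theta(S)$. Hence
$$
\exp(W)\leq\exp(B)\leq\exp_Z(B)\leq\theta(B)\exp(B_0)\leq\theta(S)\exp(W_e).
$$
In particular $W$ is PI. Whether or not $\theta(S)$ is finite, Lemma \ref{sharp} with $K=\{e\}$ shows that every constant $c<\theta(S)$ fails for some finite dimensional algebra with support in $S$.

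Suppose $\theta(S)=\infty$. By Lemma \ref{dual}(1), there are $S$-chains with arbitrarily large union. Listing the union in order of first appearance gives, for each $N$, distinct elements $t_1,\ldots,t_N$ with $t_i^{-1}t_j\in S$ for $i<j$. Grade the strictly upper triangular $N\times N$ matrices by $\deg e_{i,j}=t_i^{-1}t_j$. This algebra has zero identity component and no multilinear identity of degree less than $N$. The direct sum over all $N$ is the required algebra.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degenerate}]
Put $s=|G|$. If a chain of $W$ had a term equal to $G$, every word would be a walk and the grading would not be degenerate. So $\theta(W)\leq s(s-1)$ by Lemma \ref{dual}(1), and Theorem \ref{Main} applies.

For equality, let $T_1,\ldots,T_s$ be the subsets of $G$ of size $s-1$, and let $n_{jt}=1$ for all $t\in T_j$. By Lemma \ref{triangular}, $U=U(\T,\bn)$ has $\exp(U)=s(s-1)^2$ and $\exp(U_e)=s-1$. Every walk of $U$ is a left translate of a word in $T_1^*\cdots T_s^*$. It is therefore a concatenation of $s$ words, each of which omits some element of $G$. The word which lists $G$ exactly $s$ times in succession is not of this form, so the grading is degenerate.
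\end{proof}

\section{Proof of Theorem \ref{Main}}\label{secmain}

The optimality is immediate. If $\T$ is a chain of $W$, then every walk of $U(\T,\bn)$ is a left translate of a word in $T_1^*\cdots T_k^*$, and so it is a walk of $W$. This says that $U(\T,\bn)$ satisfies the multilinear graded monomial identities of $W$. Now apply Lemma \ref{sharp}.

We prove the inequality in four steps. Let $S$ be the union of $\{e\}$ and the support of $W$, and put $s=|S|$ and $\gamma_q=c_q^K(W_K)$.

\medskip
\underline{Step 1} (reduced monomials)

Call a pair $(\bg,\sigma)$ \textit{reduced} for $W$ if
$$
x_\sigma\notin I_\bg(W)+\span\{x_\tau:\tau<\sigma\}.
$$
For fixed $\bg$ the corresponding monomials form a basis of $P_n/I_\bg(W)$. Hence there are exactly $c_n^G(W)$ reduced pairs of degree $n$.

Fix a reduced pair, and put $t_0=e$ and $t_i=t_{i-1}g_{\sigma(i)}$. Since $x_\sigma\notin I_\bg(W)$, the word $(t_0,\ldots,t_n)$ is a walk, and all its letters lie in $S$. Let $C$ be a left coset of $K$ visited by this walk, at the times $i_0<i_1<\cdots<i_q$. Cutting $x_\sigma$ at these times gives
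$$
x_\sigma=u\,y_1\cdots y_q\,v,\qquad y_l=x_{\sigma(i_{l-1}+1)}\cdots x_{\sigma(i_l)},
$$
where $u$ and $v$ may be empty. When $x_i$ is given the degree $g_i$, the word $y_l$ has degree $t_{i_{l-1}}^{-1}t_{i_l}\in K$.

Let $X_C=\{\sigma(i_0+1),\ldots,\sigma(i_{q-1}+1)\}$ be the set of indices of the first letters of $y_1,\ldots,y_q$. Rename these words $z_1,\ldots,z_q$ in increasing order of their first letters. Then $y_l=z_{\rho(l)}$ for a permutation $\rho=\rho_C$. Let $\mathbf h=\mathbf h_C\in K^q$ be the tuple of degrees of $z_1,\ldots,z_q$.

\begin{lemma}\label{loops}
The pair $(\mathbf h_C,\rho_C)$ is reduced for the $K$-graded algebra $W_K$.
\end{lemma}

\begin{proof}
For $q=0$ we regard the empty pair as reduced. Let $q>0$, and suppose that $x_\rho-\sum_{\tau<\rho}\alpha_\tau x_\tau\in I_{\mathbf h}(W_K)$. Substitute $z_1,\ldots,z_q$ for the variables and multiply by $u$ and $v$. We obtain
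$$
x_\sigma-\sum_{\tau<\rho}\alpha_\tau\,u\,z_{\tau(1)}\cdots z_{\tau(q)}\,v\in I_\bg(W).
$$
If $\tau<\rho$ differs from $\rho$ first at $l$, then the first letter of $z_{\tau(l)}$ is smaller than that of $z_{\rho(l)}$. So every monomial in the sum is lexicographically smaller than $x_\sigma$. This contradicts the choice of $(\bg,\sigma)$.
\end{proof}

\underline{Step 2} (counting the reduced pairs)

Let $\mathcal C_n$ be the set of words $(t_0K,\ldots,t_nK)$ which come from walks of $W$ with $t_0=e$. For a word $w$ in the alphabet $G/K$, let $|w|$ be its length and $n_C(w)$ the number of occurrences of $C$.

\begin{lemma}\label{count}
We have
$$
c_n^G(W)\leq s^s\sum_{w\in\mathcal C_n}n!\prod_{C:\ n_C(w)>0}\frac{\gamma_{n_C(w)-1}}{(n_C(w)-1)!}.
$$
\end{lemma}

\begin{proof}
To a reduced pair $(\bg,\sigma)$ attach its word $w\in\mathcal C_n$, together with the following data for each coset $C$ that occurs in $w$. Here $q=n_C(w)-1$, and $i_0,\ldots,i_q$ are as in Step 1.
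\begin{enumerate}
\item The element $t_{i_0}\in S$.
\item The set $X_C$ and, if $i_q<n$, the index $\sigma(i_q+1)$.
\item The pair $(\mathbf h_C,\rho_C)$.
\end{enumerate}
The word $w$ determines the times $i_l$ for every $C$. The data (2) and the permutations $\rho_C$ then determine $\sigma(i+1)$ for each $0\leq i<n$. The data (1) and (3) determine all the $t_i$, and hence $g_{\sigma(i)}=t_{i-1}^{-1}t_i$. So the pair $(\bg,\sigma)$ can be recovered.

Fix $w$. At most $s$ cosets occur, so there are at most $s^s$ choices in (1). The data (2) divide $\{1,\ldots,n\}$ into labelled sets of sizes $n_C(w)-1$ and some labelled singletons. This can be done in $n!/\prod_C(n_C(w)-1)!$ ways. By Lemma \ref{loops}, there are at most $\prod_C\gamma_{n_C(w)-1}$ choices in (3).
\end{proof}

Put $\mu(w)=|w|!/\prod_Cn_C(w)!$, and fix a real number $d>\exp_K(W_K)$. The sequence $\gamma_q/d^q$ is bounded, and each product in Lemma \ref{count} has at most $s$ factors. So there is a constant $M$ such that, for all $n$,
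\begin{equation}\label{sum}
c_n^G(W)\leq M(n+1)^sd^n\sum_{w\in\mathcal C_n}\mu(w).
\end{equation}

\medskip
\underline{Step 3} (the shape of the walks)

Let $\mathcal L$ be the set of walks of $W$ whose letters lie in $S$. It is closed under taking subsequences. The next lemma is a known property of such sets of words (see \cite{ACBJ}), and we recall the argument.

\begin{lemma}\label{shape}
The set $\mathcal L$ is a finite union of sets $T_0^*a_1T_1^*\cdots a_kT_k^*$, where $a_j\in S$ and the $T_j$ are possibly empty subsets of $S$.
\end{lemma}

\begin{proof}
By Higman's lemma \cite{Hi}, there are finitely many words $f_1,\ldots,f_r\in S^*$ such that $\mathcal L$ consists of the words in $S^*$ which contain no $f_i$ as a subsequence. Define the \textit{state} of a word $w$ to be $(l_1,\ldots,l_r)$, where $l_i$ is the length of the longest prefix of $f_i$ which is a subsequence of $w$. The state decides whether $w\in\mathcal L$. Appending a letter changes the state in a way that depends only on that letter and the old state, and it never decreases any $l_i$.

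Read a word $w\in\mathcal L$ from left to right, and let $a_1,\ldots,a_k$ be the letters at which the state changes. Then $k\leq\sum_i|f_i|$. Let $T_j$ be the set of letters which fix the state of $a_1\cdots a_j$. The set $T_0^*a_1T_1^*\cdots a_kT_k^*$ contains $w$. All its words have the same state as $w$, so it lies in $\mathcal L$. It depends only on $a_1,\ldots,a_k$, so finitely many such sets occur.
\end{proof}

\underline{Step 4} (the estimate)

Fix one of the sets in Lemma \ref{shape}, and denote images in $G/K$ by bars. If all the $T_j$ are empty, the set is a single word and does not contribute to \eqref{sum} for large $n$. In particular, $\exp_G(W)=0$ if $W$ has no chains.

Otherwise the nonempty $T_j$ form a chain $\T$ of $W$, since the letters $a_j$ may be deleted from a walk. Let $(p_C)$ be a minimizer in \eqref{theta} for $\T/K$, and put $\vartheta=\sum_C1/p_C$. Then $1\leq\vartheta\leq\theta_K(W)$. For a word $w'$, write $p(w')=\prod_Cp_C^{n_C(w')}$.

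Consider a word $w=w_0\bar a_1w_1\cdots\bar a_kw_k$ of length $n+1$, with $w_j\in\bar T_j^*$, and let $w'=w_0w_1\cdots w_k$. Then $\mu(w)\leq(n+1)^k\mu(w')$. Moreover, $\mu(w')/p(w')$ is one of the terms in the multinomial expansion of $(\sum_C1/p_C)^{|w'|}$. Therefore
$$
\mu(w)\leq(n+1)^k\,\vartheta^{n+1}\,p(w_0)\cdots p(w_k).
$$
The sum of $p(w_j)$ over all words $w_j\in\bar T_j^*$ of a given length $l$ is $(\sum_{C\in\bar T_j}p_C)^l\leq1$. There are at most $(n+2)^k$ choices for the lengths of $w_0,\ldots,w_k$. Hence the sum of $\mu(w)$ over all these $w$ is at most $(n+2)^{2k}\theta_K(W)^{n+1}$.

Adding up over the finitely many sets of Lemma \ref{shape} and using \eqref{sum}, we get $\exp_G(W)\leq\theta_K(W)\,d$. As $d>\exp_K(W_K)$ was arbitrary, the proof of Theorem \ref{Main} is complete.

\section{Proof of Theorem \ref{exact}}\label{secexact}

In this section $F$ has characteristic zero. Write $E(A)$ for the Grassmann envelope of a superalgebra $A$. We use the following two results.

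\begin{theorem}[\cite{AB}, \cite{Sv}]\label{rep}
Let $B$ be a PI-algebra graded by a finite abelian group $Z$. There are an algebraically closed extension $L$ of $F$ and a finite dimensional $\Z/2\Z\times Z$-graded $L$-algebra $A$ such that $B\otimes_FL$ and $E(A)$ have the same $Z$-graded identities.
\end{theorem}

\begin{theorem}[\cite{GZ1}]\label{GZ}
Let $A=D\oplus J$ be a finite dimensional superalgebra over an algebraically closed field of characteristic zero, where $J$ is the radical and $D$ is a semisimple subsuperalgebra. Then $\exp(E(A))$ is the maximum of $\sum_j\dim C_j$ over all sequences $C_1,\ldots,C_k$ of distinct graded simple components of $D$ with $C_1JC_2\cdots JC_k\neq0$. It is $0$ if $D=0$.
\end{theorem}

By Lemma \ref{triangular}, each of the sums in Theorem \ref{exact} is the exponent of an algebra $U(\T,\bn)$ with support in $S$ whose identity component has exponent at most $d$. The sums are integers, and they are bounded by $\theta(S)d$ by Lemma \ref{dual}(2). So their maximum exists and is attained by such an algebra.

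Now let $W$ have support in $S$ and $\exp(W_e)\leq d$. We must find an $S$-chain and integers $n_{jt}$ as in Theorem \ref{exact} whose sum is at least $\exp(W)$. We may assume $\exp(W)>0$.

Let $B$ and $Z$ be as in Lemma \ref{reduction}. By Theorem \ref{Main}, $B$ is PI, so we may take $A$ as in Theorem \ref{rep}. Below, subscripts refer to the $Z$-grading. Codimensions and walks are unchanged by extension of scalars, and $A$ has the same walks as $E(A)$. Thus $A$ and $B$ have the same walks, and
$$
\exp(W)\leq\exp(E(A)),\qquad\exp(E(A_0))=\exp(W_e)\leq d .
$$

By the graded Wedderburn--Malcev theorem \cite{SV}, we can write $A=D\oplus J$, where the radical $J$ and the semisimple subalgebra $D$ are $\Z/2\Z\times Z$-graded. For a graded subspace $X$ of $A$ put
$$
\widehat X=\bigoplus_{u,v\in Z}X_{v-u}\otimes e_{u,v}.
$$
Then $\widehat A=\widehat D\oplus\widehat J$ is a superalgebra, with the parity inherited from $A$, and $\widehat J$ is a nilpotent ideal. The algebra $\widehat D$ is the smash product of $D$ with $(LZ)^*$, so it is semisimple \cite{CM}. The elements $\varepsilon_t=1_D\otimes e_{t,t}$, $t\in Z$, are orthogonal even idempotents whose sum is the unit of $\widehat D$. We have $\varepsilon_t\widehat D\varepsilon_t=D_0\otimes e_{t,t}$. In particular $D_0$ is semisimple, and $A_0=D_0\oplus J_0$ is a decomposition as in Theorem \ref{GZ}.

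The map $a\mapsto\sum_ua\otimes e_{u,u+g}$, for $a\in A_g$, embeds the superalgebra $A$ in $\widehat A$. By Theorem \ref{GZ}, there are therefore distinct graded simple components $C_1,\ldots,C_k$ of the superalgebra $\widehat D$ such that
\begin{equation}\label{link}
C_1\widehat JC_2\cdots\widehat JC_k\neq0,\qquad\exp(W)\leq\sum_j\dim C_j .
\end{equation}

Each $C_j$ is either a matrix algebra $M_{N_j}(L)$, or an algebra $M_{N_j}(L)\otimes L[c]$ with $c$ odd, $c^2=1$ and even part $M_{N_j}(L)$ (see \cite{GZ2}). Put $\delta_j=1$ in the first case and $\delta_j=2$ in the second. In both cases $\varepsilon_t$ projects to an idempotent of $M_{N_j}(L)$, of rank $n_{jt}$ say, and $\sum_tn_{jt}=N_j$. Let $T_j=\{t\in Z:n_{jt}>0\}$. For $t\in T_j$, the corner $C_{jt}=\varepsilon_tC_j\varepsilon_t$ is a graded simple component of $\varepsilon_t\widehat D\varepsilon_t$, of dimension $\delta_jn_{jt}^2$. Since $C_j$ is graded simple,
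\begin{equation}\label{insert}
C_j=C_j\varepsilon_tC_j=C_jC_{jt}C_j\qquad(t\in T_j).
\end{equation}

\begin{lemma}\label{extract}
The sequence $(T_1,\ldots,T_k)$ is a chain of $B$, and $\sum_j\delta_jn_{jt}^2\leq d$ for every $t\in Z$.
\end{lemma}

\begin{proof}
Let $(t_0,\ldots,t_n)\in T_1^*\cdots T_k^*$ with $n\geq1$. By repeated use of \eqref{insert}, we can insert $\varepsilon_{t_0},\ldots,\varepsilon_{t_n}$, in this order, into the nonzero product in \eqref{link}. Hence $\varepsilon_{t_0}\widehat A\varepsilon_{t_1}\cdots\widehat A\varepsilon_{t_n}\neq0$. Since $\varepsilon_u\widehat A\varepsilon_v\subseteq A_{v-u}\otimes e_{u,v}$, the word is a walk of $A$, and so of $B$.

Now fix $t$, and let $j_1<\cdots<j_r$ be the indices $j$ with $t\in T_j$. We may assume $r\geq1$. Use \eqref{insert} to insert $C_{j_1t},\ldots,C_{j_rt}$ into the product in \eqref{link}. Between two consecutive insertions there is at least one factor $\widehat J$. Hence
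$$
C_{j_1t}\,(\varepsilon_t\widehat J\varepsilon_t)\,C_{j_2t}\cdots(\varepsilon_t\widehat J\varepsilon_t)\,C_{j_rt}\neq0 .
$$
The $C_{j_it}$ are distinct graded simple components of $D_0\otimes e_{t,t}$, and $\varepsilon_t\widehat J\varepsilon_t\subseteq J_0\otimes e_{t,t}$. Theorem \ref{GZ}, applied to $A_0$, gives $\sum_j\delta_jn_{jt}^2\leq\exp(E(A_0))\leq d$.
\end{proof}

By Lemma \ref{reduction}(3), we may rename the elements of the $T_j$ so that $(T_1,\ldots,T_k)$ becomes an $S$-chain. Whenever $\delta_j=2$, write the term $T_j$ twice in succession, with the same integers $n_{jt}$. The result is again an $S$-chain. By Lemma \ref{extract}, it satisfies the constraints of Theorem \ref{exact}. By \eqref{link}, its sum $\sum_j\delta_jN_j^2$ is at least $\exp(W)$. This proves Theorem \ref{exact}.

\section{Proof of Theorem \ref{values}}\label{secvalues}

Throughout, $\T=(T_1,\ldots,T_k)$ is an $S$-chain with union $T$.

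(1) If $S=S^{-1}$, then $T^{-1}T\subseteq S$ and $\theta(\T)\leq|T|^2$. Conversely, a nonempty finite set $T$ with $T^{-1}T\subseteq S$ is by itself an $S$-chain, with $\theta=|T|^2$.

\medskip
(2) For $t_0\in T_1$ we have $T\subseteq t_0S$, so $|T|\leq s$. If some $T_j$ has $s$ elements, then $T_j=t_0S$ and $S^{-1}S=T_j^{-1}T_j\subseteq S$, so $S$ is a subgroup. The claim now follows from Lemma \ref{dual}(1) and part (1).

\medskip
For the remaining parts we use the following bound.

\begin{lemma}\label{colors}
Suppose $T$ is divided into nonempty classes of sizes $m_1,\ldots,m_\omega$, each of which meets every $T_j$ in at most one point. Then $\sqrt{\theta(\T)}\leq\sum_c\sqrt{m_c}$.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_c\sqrt{m_c}$, and put $p_t=\sqrt{m_c}/\Sigma$ for $t$ in the $c$-th class. This vector is feasible in \eqref{theta}, and $\sum_t1/p_t=\Sigma^2$.
\end{proof}

(3) Put $\omega=a+1$. In an $S$-chain each $T_j$ has diameter at most $a$, and $T$ has diameter at most $b$. After a translation, $T\subseteq\{0,\ldots,b\}$. In this interval, $r$ residue classes modulo $\omega$ have $q+1$ elements and the other $\omega-r$ have $q$ elements. Lemma \ref{colors} gives the upper bound.

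For the lower bound, take the $S$-chain $T_j=\{j,\ldots,j+a\}$, $0\leq j\leq b-a$. For $0\leq i<q$, give the weight $q-i$ to the index $j=i\omega$ and the weight $i+1$ to the index $j=i\omega+r$. Let $\lambda_j$ be the total weight given to $j$, so that $\sum_j\lambda_j=q(q+1)$. Put $\kappa_t=\sum_{j:\,t\in T_j}\lambda_j$. For $t=i\omega+c$ with $0\leq c<\omega$ we find
$$
\kappa_t=(q-i)+i=q\ \ \text{ if }c<r,\qquad\kappa_t=(q-i)+(i+1)=q+1\ \ \text{ if }c\geq r .
$$
Each $T_j$ contains every residue exactly once. Lemma \ref{dual}(2), with $\xi_{jt}=\sqrt{\lambda_j/\kappa_t}$, gives
$$
\theta(S)\geq q(q+1)\Bigl(\frac r{\sqrt q}+\frac{\omega-r}{\sqrt{q+1}}\Bigr)^2=\bigl(r\sqrt{q+1}+(\omega-r)\sqrt q\,\bigr)^2 .
$$

\medskip
(4) If $t\in T_i\cap T_l$, add $t$ to every $T_j$ with $i<j<l$. Doing this for all $t$ produces an $S$-chain and does not decrease $\theta$. So we may assume that each set $\{j:t\in T_j\}$ is an interval.

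Let $\omega=\max_j|T_j|$, and color the elements of $T$ in order of first appearance. When $t$ first appears in $T_j$, all previously colored elements which share a term of the chain with $t$ lie in $T_j$. So $\omega$ colors suffice to obtain classes as in Lemma \ref{colors}, and all $\omega$ colors are used.

Choose $j$ with $|T_j|=\omega$, and put $X=T_1\cup\cdots\cup T_j$ and $Y=T_j\cup\cdots\cup T_k$. Then $X^{-1}Y\subseteq S$ and $|X|+|Y|\geq|T|+\omega$. A theorem of Kemperman \cite{Ke} states that $|X'Y'|\geq|X'|+|Y'|-1$ for nonempty finite subsets $X',Y'$ of a group, provided that every nonidentity element has order at least $|X'|+|Y'|-1$. If $|X|+|Y|\geq s+2$, we could apply it to subsets of $X^{-1}$ and $Y$ whose sizes add up to $s+2$, and get $|S|\geq s+1$. Hence
$$
\sum_{c=1}^\omega(m_c+1)=|T|+\omega\leq s+1 .
$$
Now $\sqrt m=\frac12(m+1)-\frac12(\sqrt m-1)^2$, so Lemma \ref{colors} yields
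$$
\sqrt{\theta(\T)}\leq\frac{s+1}2-\frac12\sum_c(\sqrt{m_c}-1)^2 .
$$
This settles the case of odd $s$. Let $s$ be even. If some $m_c\geq2$, the right side is at most $s/2-1+\sqrt2$. If all $m_c=1$, then $2\omega\leq s$ and $\sqrt{\theta(\T)}\leq\omega\leq s/2$, which is smaller still.

Finally, part (3) shows that equality holds for the interval with $a=b=(s-1)/2$ when $s$ is odd, and for the interval with $a+1=b=s/2$ when $s$ is even. This completes the proof of Theorem \ref{values}.

\end{document}
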